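\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\def\U{\mathbb{U}}
\def\N{\mathbb{N}}
\def\Fq{\mathbb{F}_q}
\def\Fr{\mathbf{F}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Mixed identities and the L\'evy property]{Mixed identities and dense subgroups with the L\'evy property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is \emph{mixed identity free} (MIF) if no nontrivial word with constants vanishes identically on it. Let $X$ be the Urysohn space $\U$, or the Urysohn $\Delta$-metric space $\U_\Delta$ for a countable distance value set with $\inf\Delta=0$. We prove that a countable locally finite group is isomorphic to a dense subgroup of $\Iso(X)$ with the strong L\'evy property if and only if it is MIF. Dai, Gao and Ya\~nez had obtained such embeddings for omnigenous groups; the new cases include $p$-groups and linear groups. We also prove that the countable dense subgroups of $\Iso(X)$ are, up to isomorphism, exactly the countable MIF groups. As a further application, the finitary alternating group is the only countably infinite simple locally finite group that has no topology with the L\'evy property.
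\end{abstract}

\maketitle

\section{Introduction}

Throughout, group topologies are Hausdorff. A topological group $G$ has the \emph{L\'evy property} if it contains compact subgroups $K_1\leq K_2\leq\cdots$, with normalized Haar measures $\mu_n$, such that
\begin{itemize}
\item[(i)] $\bigcup_nK_n$ is dense in $G$, and
\item[(ii)] $\mu_n(VA_n\cap K_n)\to1$ whenever $V$ is an open neighborhood of the identity and $A_n\subseteq K_n$ are Borel sets with $\liminf\mu_n(A_n)>0$.
\end{itemize}
Then $(K_n)$ is a \emph{witnessing sequence}. If the $K_n$ can be taken finite, $G$ has the \emph{strong L\'evy property}. Gromov and Milman \cite{GM} showed that a group with the L\'evy property is \emph{extremely amenable}: it has a fixed point in every nonempty compact space on which it acts continuously.

Pestov proved that the isometry group of the Urysohn space $\U$ is extremely amenable \cite{P02} and has the strong L\'evy property \cite{P07}. Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM} took up the problem of describing the countable dense subgroups of this group and of the isometry groups of its countable analogues $\U_\Delta$; see also \cite{FLMM} for groups acting on trees. They call a locally finite group $H$ \emph{omnigenous} if, for every finite $F\leq H$ and every finite group $\Gamma\geq F$, some finite $K$ with $F\leq K\leq H$ has a homomorphism onto $\Gamma$ that is the identity on $F$. For a countable distance value set $\Delta$ with $\inf\Delta=0$, the following is known:
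\begin{enumerate}
\item[(a)] every dense subgroup of $\Iso(\U_\Delta)$ is mixed identity free (MIF) \cite{EGLM};
\item[(b)] every countable omnigenous locally finite group embeds densely in $\Iso(\U_\Delta)$ \cite{EGLM};
\item[(c)] by the main theorem of Dai, Gao and Ya\~nez \cite[Theorem 7.8]{DGY}, the embedding in (b) can be chosen so that its image has the strong L\'evy property.
\end{enumerate}
The necessary condition in (a) is far from the sufficient condition in (b) and (c). An omnigenous group has every finite group as a section, whereas a locally finite MIF group can be a $p$-group or a linear group.

Our purpose is to close this gap. The main result, Theorem~\ref{thm:main}, says that \emph{a countable locally finite group is isomorphic to a dense subgroup of $\Iso(\U_\Delta)$, or of $\Iso(\U)$, with the strong L\'evy property if and only if it is MIF}. It also gives the converse of (a) for all countable groups. In Theorem~\ref{thm:simple} we combine our methods with a recent classification by Bradford, Ersoy, Schneider and Thom \cite{BEST} to show that \emph{a countably infinite simple locally finite group has a topology with the L\'evy property if and only if it is not the finitary alternating group}. A countable group with the L\'evy property need only contain a dense locally finite subgroup, and we do not classify those which are not themselves locally finite.

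In \cite{P07} and \cite{DGY}, concentration comes from the diagonal embedding of a finite group $F$ in a high power $F^m$, and omnigenousness makes this power available as a section. A general MIF group has no such sections, so we use a dichotomy instead. Either the group contains long towers of sufficiently free semidirect products, and a martingale argument applies, or it involves simple groups of Lie type of bounded rank over large fields, and random Cayley graphs apply. The proof of the dichotomy uses the classification of finite simple groups.

Here is the plan of the paper. Section~\ref{sec:review} collects background material. In Section~\ref{sec:exp} we formulate an algebraic expansion property and give two ways of verifying it. Section~\ref{sec:fsg} develops a technical tool about finite simple groups, which is used in Section~\ref{sec:mif} to establish the expansion property for all locally finite MIF groups. The embeddings are built in Section~\ref{sec:main}. Section~\ref{sec:examples} treats $p$-groups and simple groups.

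\section{A Review of Known Results}\label{sec:review}

Logarithms are to base $2$, and $[g,h]=ghg^{-1}h^{-1}$. The normalized counting measure on a finite group $K$ is $\mu_K$.

\subsection{Words with constants}
Let $\Fr$ be the free group on the variables $x_1,x_2,\dots$. A \emph{word over} a group $G$ is an element $w$ of $G*\Fr$. Its \emph{length} is the number of letters $x_i^{\pm1}$ in its reduced form, and $\ncl w$ is its normal closure in $G*\Fr$. If $G,U\leq H$, then $w$ \emph{vanishes on} $U$ if $w(\bar u)=1$ for all tuples $\bar u$ from $U$. The group $H$ is \emph{MIF} if no nontrivial word over $H$ vanishes on $H$. We constantly use the fact that, when $w\in\ncl v$, a substitution that kills $v$ also kills $w$. The next lemma is standard; compare \cite[Section 5]{HO}.

\begin{lemma}\label{lem:words}
Let $G$ be a group.
\begin{enumerate}
\item[(a)] If $v_1,\dots,v_k$ are nontrivial words over $G$, then $\bigcap_i\ncl{v_i}\neq1$. Hence, if $G$ is MIF, some tuple $\bar g$ from $G$ satisfies $v_i(\bar g)\neq1$ for all $i$.
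\item[(b)] If $v$ and $w$ are nontrivial words over $G$, there is a tuple $\bar v$ from $\ncl v$ such that the word $w(\bar v)$ is nontrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a new variable $y$, the word $[v_1,yv_2y^{-1}]$ is a nontrivial element of $\ncl{v_1}\cap\ncl{v_2}$. Now use induction.

(b) Let $P$ be generated by $G$ and the variables of $v$, and let $y_i,z_i$ be new variables. The groups $P$, $y_iPy_i^{-1}$, $z_iPz_i^{-1}$ generate their free product. So the words $v_i=y_ivy_i^{-1}z_ivz_i^{-1}$ have infinite order and generate with $G$ the free product $G*\langle v_1\rangle*\cdots*\langle v_n\rangle$, where $w=w(x_1,\dots,x_n)$.
\end{proof}

An \emph{$F$-word} is a word $w$ over $F$ with $w(1,\dots,1)=1$. An $F$-word of length $l$ can be written as
\begin{equation}\label{eq:Fword}
w=\prod_{i=1}^l f_i\,x_{j_i}^{\pm1}f_i^{-1},\qquad f_i\in F.
\end{equation}
It can therefore be evaluated in any group $B$ on which $F$ acts by automorphisms. For finite $B$, we write $P_B(w)$ for the probability that $w(\bar b)=1$ at a uniformly random tuple $\bar b$. An \emph{$F$-section} of $B$ is a quotient $M/N$, where $N\trianglelefteq M\leq B$ are $F$-invariant.

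\subsection{Urysohn spaces}
A \emph{distance value set} is a nonempty $\Delta\subseteq(0,\infty)$ closed under $(s,t)\mapsto\min\{s+t,\sup\Delta\}$. A \emph{$\Delta$-metric} is a metric with nonzero values in $\Delta$. A function $f\colon A\to\Delta$ on a nonempty finite metric space is \emph{Kat\v etov} if $|f(a)-f(b)|\leq d(a,b)\leq f(a)+f(b)$ for all $a,b\in A$. For countable $\Delta$, the space $\U_\Delta$ is the unique countable $\Delta$-metric space in which every Kat\v etov function on a finite subset has the form $d(z,\cdot)$; see \cite[Section 2.2]{EGLM}.

As in \cite{DGY}, isometry groups carry the topology of pointwise convergence with respect to the metric. The space $\U$ is the completion of $\U_{\mathbb Q^+}$, and $\Iso(\U_{\mathbb Q^+})$ is a dense topological subgroup of $\Iso(\U)$ \cite{CV}. Every isometry between finite subsets of $\U$ extends to an element of $\Iso(\U)$.

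\begin{theorem}[Uspenskij \cite{Usp}]\label{thm:usp}
Every separable metric space $Y$ embeds isometrically in $\U$ so that the action of $\Iso(Y)$ extends to an isometric action on $\U$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{EGLM}}]\label{thm:eglm}
If $\Delta$ is a countable distance value set with $|\Delta|\geq2$, then the group $\Iso(\U_\Delta)$ is MIF.
\end{theorem}

\subsection{Random Cayley graphs}
Call a subset $S$ of a finite group $K$ \emph{$\delta$-expanding} if $SA\cap A'\neq\varnothing$ for all $A,A'\subseteq K$ of measure at least $\delta$. In that case $\mu_K(A)\geq\delta$ implies $\mu_K(SA)>1-\delta$. The preimage of a $\delta$-expanding set under a surjective homomorphism of finite groups is $\delta$-expanding, since taking images does not decrease measure.

\begin{theorem}[Alon--Roichman \cite{AR}; see also \cite{LR}]\label{thm:AR}
For each $\delta>0$ there is $c>0$ such that, in any finite group $Q\neq1$, a list of $\lceil c\log|Q|\rceil$ independent uniform elements and their inverses forms a $\delta$-expanding set with probability at least $1/2$.
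\end{theorem}

The usual formulation is that the second largest absolute eigenvalue $\lambda$ of the normalized adjacency operator has arbitrarily small expectation. It implies ours by Markov's inequality, because $SA\cap A'=\varnothing$ forces $\lambda^2\geq\mu_Q(A)\mu_Q(A')$.

\section{Two Constructions of Expanding Sets}\label{sec:exp}

A small neighborhood of the identity in a L\'evy group must expand in large finite subgroups, while a high power of it must avoid given nontrivial elements. The following definition records these two demands.

\begin{definition}
Let $F$ be a finite subgroup of $H$ and let $L\geq1$ be an integer. A set $S\subseteq H$ is \emph{$(F,L)$-separated} if $1\in S=S^{-1}$, $S$ is invariant under conjugation by $F$, and $S^L\cap F=\{1\}$.

A locally finite group $H$ has the \emph{separated expansion property} if for all finite $F\leq H$, all $L$ and all $\delta>0$, some finite group $K$ with $F\leq K\leq H$ has a subset that is $(F,L)$-separated and $\delta$-expanding in $K$.
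\end{definition}

\subsection{Towers of semidirect products}

\begin{proposition}\label{prop:tower}
Suppose that a locally finite group $H$ satisfies the following condition:
\begin{itemize}
\item[$(*)$] for every finite $E\leq H$ and every nontrivial word $w$ over $E$, there is a finite $U\leq H$, normalized by $E$, such that $U\cap E=1$ and $w$ does not vanish on $U$.
\end{itemize}
Then $H$ has the separated expansion property.
\end{proposition}

\begin{proof}
Given $F,L,\delta$, choose an integer $r\geq1$ with $\delta^2r^2>m$, where $m=2rL+1$. Put $K_0=F$. By $(*)$ and Lemma~\ref{lem:words}(a), we can successively choose finite subgroups $K_j=U_j\rtimes K_{j-1}$ of $H$ and tuples $\bar u_j=(u_{j,f})_{f\in F}$ from $U_j$, for $1\leq j\leq m$, such that
\begin{equation}\label{eq:free}
v(\bar u_j)\neq1\quad\text{for each word $v((x_f)_{f\in F})\neq1$ over $K_{j-1}$ of length $\leq L$.}
\end{equation}
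Let $K=K_m$, and let $\rho_j\colon K\to K_j$ be the retraction with kernel $N_j=U_m\cdots U_{j+1}$. Define $t_f=u_{m,f}\cdots u_{1,f}f$ and
$$Y=\bigcup_{j=1}^mU_j,\qquad Z=\{1\}\cup\{ct_f^{\pm1}c^{-1}\colon c,f\in F\},\qquad S=Y^rZY^r.$$

\begin{claim}
$S$ is $(F,L)$-separated.
\end{claim}

Only $S^L\cap F=\{1\}$ needs proof. Write $s\in S^L\cap F$ as a product of $2rL$ letters from $Y$ and $L$ letters from $Z$. As $m>2rL$, there is $j$ such that none of the letters from $Y$ lies in $U_j\setminus\{1\}$. Then $\rho_j$ maps all these letters into $K_{j-1}$.

Form a word $v$ over $K_{j-1}$ by replacing each letter $y$ from $Y$ with $\rho_j(y)$, and each $t_f$ with $x_f\rho_{j-1}(t_f)$. Its length is at most $L$, and $v(\bar u_j)=\rho_j(s)=s$. By \eqref{eq:free}, $vs^{-1}$ is the trivial word. Substituting $x_f=\rho_{j-1}(t_f)^{-1}$, we find that $s$ is the product of the elements $\rho_j(y)$. These lie in $N_0$, so $s\in N_0\cap F=1$.

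\begin{claim}
$S$ is $\delta$-expanding in $K$.
\end{claim}

Write $N=N_0$. Sets $A,A'\subseteq K$ of measure at least $\delta$ have relative measure at least $\delta$ in some cosets $Nf$ and $Nf'$, respectively. With $t=t_{f'f^{-1}}$, the sets $C=tAf'^{-1}\cap N$ and $C'=A'f'^{-1}\cap N$ have $\mu_N$-measure at least $\delta$. It suffices to show that $Y^rC$ meets $C'$.

We use the martingale method for chains of subgroups \cite{MS}. For $g\in N$ let $\phi(g)=\min\{k\colon g\in Y^kC\}$, so that $|\phi(yg)-\phi(g)|\leq1$ for $y\in Y$. Let $\phi_j(g)$ be the average of $\phi$ over $N_jg$. Since $N_jyg=yN_jg$, we also have $|\phi_j(yg)-\phi_j(g)|\leq1$. Now $\phi_{j-1}(g)$ is the average of $\phi_j(ug)$ over $u\in U_j$, so $|\phi_j-\phi_{j-1}|\leq1$. These martingale differences are orthogonal, $\phi_m=\phi$, and $\phi_0$ is constant. Thus $\operatorname{Var}\phi\leq m$.

If $Y^rC$ missed $C'$, we would have $\phi=0$ on $C$ and $\phi>r$ on $C'$. Then
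$$\operatorname{Var}\phi=\tfrac12\,\mathbb E_{g,g'}\big(\phi(g)-\phi(g')\big)^2\geq\delta^2r^2>m,$$
a contradiction.
\end{proof}

\subsection{Random sets}

\begin{proposition}\label{prop:random}
For each finite group $F$, each $L$ and each $\delta>0$ there is $\eta>0$ with the following property. Let $K\geq F$ be finite and let $\pi\colon K\to Q\neq1$ be a surjective homomorphism. Suppose that
$$\Pr_{\bar k\in K^L}\big[\pi(v(\bar k))=\pi(a)\big]\leq\eta(\log|Q|)^{-L}$$
for all $a\in F\setminus\{1\}$ and all $F$-words $v(x_1,\dots,x_L)$ of length at most $L$. Then $K$ has an $(F,L)$-separated $\delta$-expanding subset.
\end{proposition}

\begin{proof}
Take $c$ from Theorem~\ref{thm:AR} and let $n=\lceil c\log|Q|\rceil\leq(c+1)\log|Q|$. Choose $k_1,\dots,k_n\in K$ independently and uniformly, and put
$$S=\big(\{1\}\cup\{fk_i^{\pm1}f^{-1}\colon f\in F,\ i\leq n\}\big)\ker\pi.$$
This set is symmetric and $F$-invariant, and it is $\delta$-expanding with probability at least $1/2$. If $S^L\cap F\neq\{1\}$, then one of at most $|F|(3|F|n)^L$ equations holds, each of which has the form in the hypothesis after renaming variables. This has probability at most $|F|(3|F|(c+1))^L\eta$, which is less than $1/2$ for small $\eta$.
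\end{proof}

\section{Word Maps on Finite Simple Groups}\label{sec:fsg}

In this section we prove the following alternative, which will let us apply Proposition~\ref{prop:random} whenever $(*)$ fails.

\begin{theorem}\label{thm:fsg}
For all integers $\ell,L\geq1$ and all $\eta>0$ there is an integer $e\geq1$ with the following property. Let a group $F$ of order at most $\ell$ act on a finite direct product $B$ of nonabelian finite simple groups. Let $w$ be an $F$-word of length at most $\ell$ that does not vanish on $B$. Then one of the following holds:
\begin{enumerate}
\item[(a)] there is an $F$-invariant $U\leq B$ on which $w$ does not vanish, such that $[u,b]^e=1$ for all $u\in U$ and $b\in B$;
\item[(b)] $B$ has an $F$-section $B'\neq1$ with $P_{B'}(w)\leq\eta(\log|B'|)^{-L}$.
\end{enumerate}
\end{theorem}

We may always assume that a word of length at most $\ell$ has variables among $x_1,\dots,x_\ell$.

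\subsection{Large fields}
Let $T$ be a finite simple group of Lie type, other than the Tits group. Write $T=O^{p'}(\mathbf G^\sigma)$, where $\mathbf G$ is an adjoint Chevalley group over $\overline{\mathbb F}_p$ and $\sigma$ is a standard Steinberg endomorphism. The \emph{parameter} of $T$ is the number $q=p^f$ such that $\sigma$ is the $q$-Frobenius map composed with a diagram symmetry or, for Suzuki and Ree groups, such that $\sigma^2$ is the $q$-Frobenius map.

We regard $\mathbf G$ as a matrix group acting on its Chevalley algebra. The entries of a root element $\theta_\beta(u)$ are then polynomials in $u$ of degree at most $3$. We need two further facts.
\begin{enumerate}
\item[(L1)] Every automorphism of $T$ is the restriction of a composite of an inner automorphism of $\mathbf G$, a graph map and a power of the $p$-Frobenius map \cite[Section 2.5]{GLS}. Such a composite sends $\theta_\beta(u)$ to $g\theta_{\beta'}(\pm u^{p^h})g^{-1}$, where $g$, $\beta'$, $h$ and the sign do not depend on $u$.
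\item[(L2)] There is an absolute constant $q_0\geq4$ such that, if $q\geq q_0$, then $|\chi(t)|\leq\chi(1)/4$ for all $t\in T\setminus\{1\}$ and all nontrivial irreducible characters $\chi$. This is a weak form of Gluck's bound \cite{Gl93,Gl95}.
\end{enumerate}
The next estimate is in the spirit of the work of Larsen--Shalev \cite{LS} and Bors \cite{Bors} on automorphic word maps. The Schwartz--Zippel lemma is applied to mixed identities in \cite{BEST}.

\begin{lemma}\label{lem:lie}
Let $T$ have parameter $q\geq q_0$, let $F$ act on $T$, and let $w$ be an $F$-word of length at most $\ell$. If $z\in T$ and $w$ is not constantly equal to $z$ on $T$, then
$$\Pr_{\bar t\in T^\ell}[w(\bar t)=z]\leq19\,\ell\,q^{-1/(2\ell)}\log|T|.$$
\end{lemma}

\begin{proof}
We first define a map $\lambda\colon\Fq\to T$ with $\lambda(u)=1$ exactly when $u=0$. Outside the Suzuki and Ree cases, the highest root $\beta$ satisfies $\sigma(\theta_\beta(u))=\theta_\beta(\pm u^q)$. Put $\lambda(u)=\theta_\beta(cu)$, where $c\neq0$ and $\pm c^q=c$. In the Suzuki and Ree cases, let $\beta$ be the highest short root and put $\lambda(u)=\theta_\beta(u)\sigma(\theta_\beta(u))$. The second factor belongs to the highest root subgroup, so the factors commute and $\lambda(u)$ is a $p$-element fixed by $\sigma$.

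By (L1), for each $\alpha\in\Aut(T)$ the function $\alpha(\lambda(u))$ is a product of at most two functions of the form $g\theta_\gamma(c'u^{p^h})g^{-1}$. As $u\in\Fq$, only the residue of $h$ modulo $f$ matters.

Let $\nu$ be the distribution of $g\lambda(u)g^{-1}$ for uniform $g\in T$ and $u\in\Fq$. It acts in each nontrivial irreducible representation as a scalar, of modulus at most $1/q+1/4\leq1/2$ by (L2). For $n=\lceil2\log|T|\rceil$ we obtain
$$\|\nu^{*n}-\mu_T\|_1\leq|T|^{1/2}2^{-n}\leq1/|T|.$$
Fix $\bar t$ with $w(\bar t)\neq z$, and put
$$y_j=t_j\prod_{i=1}^n g_{ji}\lambda(u_{ji})g_{ji}^{-1}\qquad(1\leq j\leq\ell),$$
with all $g_{ji}$ and $u_{ji}$ independent and uniform. The distribution of $\bar y$ is within $\ell/|T|$ of uniform in total variation.

Now fix the $g_{ji}$. By \eqref{eq:Fword}, $w(\bar y)$ is a product of constant matrices and at most $2\ell n$ root elements $\theta_\gamma(c'u_{ji}^{p^h})$, in which at most $2\ell$ residues $h\in\mathbb Z/f\mathbb Z$ occur. Some gap between cyclically consecutive residues is at least $f/(2\ell)$. A simultaneous substitution $u_{ji}\mapsto u_{ji}^{p^k}$ preserves the uniform distribution and rotates the residues. So we may assume that $0\leq h\leq f-f/(2\ell)$ for all of them.

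The entries of $w(\bar y)-z$ are then polynomials in the $u_{ji}$ of total degree at most $6\ell nq^{1-1/(2\ell)}$, and one of them is nonzero at the origin. By the Schwartz--Zippel lemma, it vanishes with probability at most $6\ell nq^{-1/(2\ell)}$. Add the error $\ell/|T|$, and use $n\leq3\log|T|$ and $|T|\geq q$.
\end{proof}

\subsection{Large dimension}\label{subsec:classical}
We write a simple classical group as $T=\Omega(V)/Z$, where $Z$ is the center. In the symplectic, unitary and orthogonal cases, $V$ is the natural module over $\Fq$ or $\mathbb F_{q^2}$ and $\Omega(V)$ is the usual quasisimple group. Orthogonality and nondegeneracy refer to the sesquilinear or polar form. Odd-dimensional orthogonal groups in characteristic $2$ are treated as symplectic groups.

In the linear case, we take $V=V_+\oplus V_-$ with $V_-=V_+^*$, carrying the alternating form given by the pairing. Here a \emph{subspace} always means a sum of subspaces of $V_+$ and $V_-$, and isometries must respect the summands. Thus the isometry group is $\mathrm{GL}(V_+)$, and $\Omega(V)=\mathrm{SL}(V_+)$.

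In all cases a \emph{point} is a one-dimensional subspace. For nondegenerate $W\leq V$, we identify $\Omega(W)$ with the pointwise stabilizer of $W^\perp$ in $\Omega(V)$. The following facts hold when $\dim V\geq10$; see \cite[Chapter 2]{KL}.
\begin{enumerate}
\item[(C1)] Automorphisms of $T$ are induced by semilinear similarities of $V$, which may interchange $V_+$ and $V_-$ in the linear case. So the action of $T$ on subspaces extends to $\Aut(T)$.
\item[(C2)] Every isometry between subspaces of a nondegenerate space extends to that space (Witt's lemma). In the linear case, one chooses bases in which the pairing on the subspace is diagonal and completes them to dual bases.
\item[(C3)] If $W\leq V$ is nondegenerate and $\dim W\geq4$, every coset of $\Omega(V)$ in the isometry group contains an element fixing $W^\perp$ pointwise.
\end{enumerate}

\begin{lemma}\label{lem:witt}
Let $Y\leq V$ and $g_1,\dots,g_n\in\Omega(V)$. Suppose $\dim V\geq c$, where $c=2(n+1)\dim Y+10$. Then there are a nondegenerate $W_0\geq Y$ with $10\leq\dim W_0\leq c$ and elements $g_j'\in\Omega(W_0)$ agreeing with $g_j$ on $Y$.
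\end{lemma}

\begin{proof}
The space $Y+\sum_jg_jY$ lies in a nondegenerate space $W_1$ of at most twice its dimension. Extend each $g_j|_Y$ to an isometry of $W_1$ by (C2). Take a nondegenerate $W_2\leq W_1^\perp$ of dimension $10$, correct these isometries on $W_2$ by (C3), and let $W_0=W_1\perp W_2$.
\end{proof}

For the remainder of the section, put $D=\ell\big(2(\ell+1)(3\ell+1)+10\big)$.

\begin{lemma}\label{lem:classical}
Let $T=\Omega(V)/Z$ have parameter $q$, with $\dim V>D$. Let $F$ act on $T$, with $|F|\leq\ell$, and let $w$ be an $F$-word of length at most $\ell$ that does not vanish on $T$. Then there are $F$-invariant subgroups $N\trianglelefteq U\leq T$ such that
\begin{enumerate}
\item[(i)] $U/N$ is a simple classical group with parameter $q$ on a space of dimension at most $D$, and $w$ does not vanish on $U/N$;
\item[(ii)] $[u,t]$ has order at most $q^{8D^2}$ for all $u\in U$ and $t\in T$.
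\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_\ell\in\Omega(V)$ such that $w(\bar g)$ sends a point $p_0$ to a point $p_1\neq p_0$. Applying the letters of \eqref{eq:Fword} to $p_0$ one at a time, we visit at most $3\ell+1$ points. Let $Y$ be their span, and take $W_0$ and $\bar g'$ from Lemma~\ref{lem:witt}. The trajectory is unchanged when $\bar g$ is replaced by $\bar g'$, so $w(\bar g')p_0=p_1$.

Put $W=\sum_{f\in F}fW_0$ and $R=W\cap W^\perp$. These subspaces are $F$-invariant, and $\dim W\leq D$. Every complement $W'$ of $R$ in $W$ is nondegenerate. Let $M$ be generated by all the groups $\Omega(W')$. Its image $U$ in $T$ is $F$-invariant by (C1), and so is the kernel $N$ of the action of $U$ on the points of $W/R$. Since $W_0\cap R=0$, the space $W_0$ lies in some $W'$. Hence $g_j'\in M$, and $p_0,p_1$ remain distinct in $W/R$. So $w$ does not vanish on $U/N$.

The maps $W'\to W/R$ are isometries, and $M$ induces $\Omega(W/R)$, except when $V$ is orthogonal in characteristic $2$ and the quadratic form is nonzero on $R$. In that case the form on $R$ is the square of a nonzero linear functional. Varying $W'$ therefore changes the quadratic form transported to $W/R$ by the square of an arbitrary linear functional, so every quadratic form with the given polar form occurs. Thus $M$ induces a nontrivial normal subgroup of the simple group $\mathrm{Sp}(W/R)$, which must be the whole group. As $10\leq\dim W/R\leq D$, this proves (i).

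Elements of $M$ fix $W^\perp$ pointwise. So for $u\in M$ and $g\in\Omega(V)$, the commutator $[u,g]$ fixes $X^\perp$ pointwise, where $X=W+gW$. The group of all isometries fixing $X^\perp$ pointwise injects, by $h\mapsto h-1$, into the set $\operatorname{Hom}(V/X^\perp,X)$. This set has at most $(q^2)^{(2D)^2}$ elements, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fsg}]
We first reduce to simple $B$. The group $F$ permutes the simple factors, and $w$ fails to vanish on the product over some orbit. Write this product as $\prod_{i=1}^kr_i(T)$, where $r_1,\dots,r_k$ represent the left cosets of the stabilizer $F_1$ of a factor $T$. On substituting $x_j=\prod_ir_i(x_{ji})$ with $x_{ji}\in T$, we get $w=\prod_ir_i(w_i)$. Here each $w_i$ is an $F_1$-word of length at most $\ell$, and some $w_{i_0}$ does not vanish on $T$.

If $U\leq T$ satisfies (a) for $w_{i_0}$, then $\prod_ir_i(U)$ satisfies (a) for $w$. Likewise, an $F_1$-section $T'$ of $T$ gives an $F$-section $B'\cong(T')^k$ with $P_{B'}(w)\leq P_{T'}(w_{i_0})$ and $\log|B'|\leq\ell\log|T'|$. After replacing $\eta$ with $\eta\ell^{-L}$, we may therefore assume that $B=T$ is simple.

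Call a group of Lie type \emph{small} if it is exceptional, or classical with $\dim V\leq D$. Small groups have order at most $q^C$, where $C$ depends only on $D$. By Lemma~\ref{lem:lie} there is $q_1=q_1(\ell,L,\eta)$ such that $P_{T'}(w)\leq\eta(\log|T'|)^{-L}$ for every small $T'$ with parameter $q\geq q_1$ on which $w$ does not vanish. By the classification of finite simple groups, there are four cases.

\emph{Case 1: $T$ is of Lie type with $q\geq q_1$.} Then (b) holds, with $B'=T$ if $T$ is small and with the section from Lemma~\ref{lem:classical} otherwise.

\emph{Case 2: $T$ is classical with $\dim V>D$ and $q<q_1$.} Take $U$ from Lemma~\ref{lem:classical}. The commutators $[u,t]$ have order at most $q_1^{8D^2}$.

\emph{Case 3: $T=\Alt(n)$ with $n>D$.} Here $\Aut(T)=\Sym(n)$. Choose $\bar t$ such that $w(\bar t)$ moves a point, and let $Y$ be the trajectory of that point, so $|Y|\leq3\ell+1$. Let $W_0$ consist of $Y\cup\bigcup_jt_jY$ and two further points. Each $t_j$ agrees on $Y$ with an element of $\Alt(W_0)$. So $w$ does not vanish on $U=\Alt(FW_0)$. Since $|FW_0|\leq D$, each $[u,t]$ moves at most $2D$ points.

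\emph{Case 4: $T$ is one of the finitely many remaining groups.} Take $U=T$.

In Cases 2--4 the orders of the commutators $[u,t]$ are at most some $b=b(\ell,L,\eta)$. Hence (a) holds with $e=b!$.
\end{proof}

\section{Separated Expansion in MIF Groups}\label{sec:mif}

We can now establish the algebraic statement on which the main theorem rests.

\begin{theorem}\label{thm:sep}
Every locally finite MIF group $H$ has the separated expansion property.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tower}, we may assume that $(*)$ fails for some finite $E\leq H$ and some nontrivial word $w_0$ over $E$. Let $F,L,\delta$ be given. Enlarging $F$, we may assume that $E\leq F$ and $F\neq1$. Then
\begin{equation}\label{eq:fail}
\text{$w_0$ vanishes on each finite $F$-invariant $U\leq H$ with $U\cap F=1$.}
\end{equation}
Consider the finitely many words
\begin{equation}\label{eq:bad}
a^{-1}v(x_1f_1,\dots,x_Lf_L),
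\end{equation}
where $a\in F\setminus\{1\}$, $f_i\in F$, and $v(x_1,\dots,x_L)$ is an $F$-word of length at most $L$. They are nontrivial, as the substitution $x_i=f_i^{-1}$ shows. By Lemma~\ref{lem:words}(a), choose a nontrivial word $w$ over $F$ lying in $\ncl{w_0}$, in $\ncl{[x_1,x_2]}$, and in the normal closure of each word \eqref{eq:bad}. Being in $\ncl{[x_1,x_2]}$, it is an $F$-word.

Let $\ell$ bound $|F|$ and the length of $w$, and take $\eta$ from Proposition~\ref{prop:random}. Let $e$ be given by Theorem~\ref{thm:fsg} for $\ell$, $L$ and $\eta'=\eta(1+\log|F|)^{-L}$. Finally, choose a nontrivial word
$$w'\in\ncl w\cap\bigcap_{a\in F\setminus\{1\}}\ncl{[a,x_1]^e}.$$

\begin{claim}\label{cl:chief}
Some finite group $G$ with $F\leq G\leq H$ has a chief factor $B=M/N$ on which $w'$ does not vanish.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:chief}]
We make three choices by Lemma~\ref{lem:words}. For each $a\in F\setminus\{1\}$, choose a tuple $\bar v_a$ from $\ncl a$ with $w'(\bar v_a)\neq1$. Choose a nontrivial $v\in\bigcap_a\ncl{w'(\bar v_a)}$. Choose a tuple $\bar v$ from $\ncl v$ with $w_0(\bar v)\neq1$.

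As $H$ is MIF, there is a homomorphism $\varphi\colon F*\Fr\to H$, equal to the identity on $F$ and killing all but finitely many variables, with $\varphi(w_0(\bar v))\neq1$. Its image $G$ is finite. Let $N\trianglelefteq G$ be maximal subject to $N\cap F=1$. Then $N\neq G$. Let $M/N$ be a minimal normal subgroup of $G/N$. By maximality, $M$ contains some $a\in F\setminus\{1\}$, so the entries of $\varphi(\bar v_a)$ lie in $M$.

Suppose $w'$ vanishes on $M/N$. Then $\varphi(w'(\bar v_a))\in N$, so $\varphi(v)\in N$, and so the entries of $\varphi(\bar v)$ lie in $N$. Now \eqref{eq:fail}, applied to $N$, gives $\varphi(w_0(\bar v))=1$, a contradiction.
\end{proof}

None of the words $w$, $[x_1,x_2]$ and $[a,x_1]^e$, for $a\in F\setminus\{1\}$, vanishes on $B$. In particular $B$ is nonabelian, hence a direct product of nonabelian simple groups, and Theorem~\ref{thm:fsg} applies to $w$.

Suppose that alternative (a) holds, and let $\tilde U\leq M$ be the preimage of $U$. Since $w$ does not vanish on $\tilde U$, neither does $w_0$. By \eqref{eq:fail}, $\tilde U$ contains some $a\in F\setminus\{1\}$. But then $[a,x_1]^e$ vanishes on $B$, a contradiction.

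So (b) holds. There are finite $F$-invariant subgroups $N'\trianglelefteq M'$ of $H$ such that $B'=M'/N'\neq1$ and $P_{B'}(w)\leq\eta'(\log|B'|)^{-L}$. Put $K=M'F$ and $Q=K/N'$. Since $\log|Q|\leq(1+\log|F|)\log|B'|$, we have
$$P_{B'}(w)\leq\eta(\log|Q|)^{-L}.$$
Independent uniform elements of $K$ can be sampled as $k_i=m_if_i$, with $m_i\in M'$ and $f_i\in F$ independent and uniform. Let $a$ and $v$ be as in \eqref{eq:bad}. If $v(\bar k)\in aN'$, then one of the words \eqref{eq:bad} is trivial at $\bar m$ modulo $N'$. The same is then true of $w$, whatever values its remaining variables take. Hence this event has probability at most $P_{B'}(w)$, and Proposition~\ref{prop:random} completes the proof.
\end{proof}

\section{The L\'evy Property of MIF Groups}\label{sec:main}

Fix a countable distance value set $\Delta$ with $\inf\Delta=0$. This section proves our main result.

\begin{theorem}\label{thm:main}
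Let $X$ be $\U_\Delta$ or $\U$, and let $H$ be a countable group. The following are equivalent:
\begin{enumerate}
\item[(1)] $H$ is MIF;
\item[(2)] $H$ is isomorphic to a dense subgroup of $\Iso(X)$.
\end{enumerate}
If $H$ is locally finite, they are also equivalent to:
\begin{enumerate}
\item[(3)] $H$ is isomorphic to a dense subgroup of $\Iso(X)$ with the strong L\'evy property.
\end{enumerate}
In (3), the witnessing sequence can be chosen with union $H$.
\end{theorem}

\subsection{Finite approximations of invariant metrics}
Let $H$ act on $H\times\N$ by left multiplication in the first coordinate, and let $X_n=H\times\{0,\dots,n-1\}$. A \emph{condition} is a triple $(n,d,A)$, where $n\geq1$, $d$ is an $H$-invariant $\Delta$-metric on $X_n$, and $A\subseteq X_n$ is finite. A condition $(n',d',A')$ \emph{extends} it if $n'\geq n$, $A'\supseteq A$, and $d'$ agrees with $d$ on $A$. Distances outside $A$ are allowed to change.

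We construct extensions as follows. Give each pair of distinct points $a,b\in A$ the weight $d(a,b)$; these are the \emph{old} pairs. Add finitely many \emph{new} pairs in $X_{n'}$ with weights in $\Delta$. Choose $R\in\Delta$ at least as large as all the weights. The $H$-translates of these pairs are the edges of a weighted graph. The \emph{generated metric} $d'$ is the minimum of $R$ and the path distance in this graph. It is an $H$-invariant $\Delta$-metric, because there are finitely many weights and any sum of weights not exceeding $R$ lies in $\Delta$. Clearly $d'\leq d$ on $A$, so only the reverse inequality needs checking.

Note that a pair $((k,i),(k',j))$ produces the edges joining $(h,i)$ to $(hk^{-1}k',j)$, for $h\in H$. Thus moving along an edge multiplies the first coordinate on the right.

\begin{lemma}\label{lem:point}
Let $(n,d,A)$ be a condition and let $f$ be a Kat\v etov function on $A_0\subseteq A$. There are an extension $(n+1,d',A')$ and $z\in A'$ with $d'(z,a)=f(a)$ for all $a\in A_0$.
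\end{lemma}

\begin{proof}
Let $z=(1,n)$ and $A'=A\cup\{z\}$. Take the new pairs $(z,a)$, $a\in A_0$, with weights $f(a)$. Two consecutive edges through $hz$ join some $ha$ to some $hb$, and have total weight $f(a)+f(b)\geq d(ha,hb)$. So any path between points of $X_n$ has weight at least their $d$-distance. A path from $z$ to $a\in A_0$ then has weight at least $f(b)+d(b,a)\geq f(a)$, where $b\in A_0$ is its second vertex.
\end{proof}

The next proof adapts an idea of Pestov \cite[Section 2]{P07}: define a maximal metric over a free product, then pass to a quotient that is injective on a large ball. The MIF property takes the place of residual finiteness.

\begin{lemma}\label{lem:dense}
Suppose $H$ is MIF. Let $(n,d,A)$ be a condition, let $p$ be an isometry between subsets of $A$, and let $\varepsilon\in\Delta$. There are $g\in H$ and an extension $(n,d',A\cup gA)$ with $d'(ga,p(a))\leq\varepsilon$ for all $a\in\dom p$.
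\end{lemma}

\begin{proof}
Choose $R\in\Delta$ at least $\varepsilon$ and at least the diameter of $A$. Let $\tilde H=H*\langle x\rangle$ and $\tilde X=\tilde H\times\{0,\dots,n-1\}$. Form a weighted graph $\tilde\Gamma$ on $\tilde X$ from the $\tilde H$-translates of the old pairs and of the pairs $(xa,p(a))$, the latter with weight $\varepsilon$.

By Theorem~\ref{thm:usp}, regard $(X_n,d)$ as a subspace of $\U$ and extend the action of $H$ to $\U$. Let $x$ act by an isometry extending $p$. The inclusion of $X_n$ extends to an $\tilde H$-equivariant map $\tilde X\to\U$. It sends the ends of each edge to points whose distance is at most the weight. Hence any path in $\tilde\Gamma$ between $a,b\in A$ has weight at least $d(a,b)$.

All vertices of $\tilde\Gamma$ have finite degree, and the weights are bounded below. So the set $C$ of vertices within path distance $R$ of $A$ is finite. By Lemma~\ref{lem:words}(a), choose $g\in H$ such that the map $\tilde X\to X_n$ given by substituting $g$ for $x$ is injective on $C$.

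Let $d'$ be generated with the new pairs $(ga,p(a))$ of weight $\varepsilon$. A path of weight less than $R$ from $a\in A$ to $b\in A$ lifts to a path of the same weight in $\tilde\Gamma$ starting at $a$. Its endpoint lies in $C$ and maps to $b$, so it equals $b$. Thus the weight is at least $d(a,b)$.
\end{proof}

\begin{lemma}\label{lem:levy}
Suppose $H$ is locally finite and has the separated expansion property. Let $(n,d,A)$ be a condition, let $F\leq H$ be finite, and let $\varepsilon\in\Delta$ and $\delta>0$. There are a finite $K$ with $F\leq K\leq H$, a $\delta$-expanding $S\subseteq K$, and an extension $(n,d',A')$ such that $SA\subseteq A'$ and $d'(sa,a)\leq\varepsilon$ for all $s\in S$ and $a\in A$.
\end{lemma}

\begin{proof}
Enlarging $F$ and $A$, assume that $A=F\times\{0,\dots,n-1\}$. Choose $R$ as in the previous proof, and an integer $L\geq R/\varepsilon$. Take $K$ and $S$ with $S$ both $(F,L)$-separated and $\delta$-expanding in $K$. Let $A'=SA$, and let $d'$ be generated with the new pairs $((1,i),(s,i))$, for $s\in S$ and $i<n$, of weight $\varepsilon$. For $a=(f,i)\in A$ we have $sa=(f\cdot f^{-1}sf,i)$, so $d'(sa,a)\leq\varepsilon$.

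Consider a path of weight less than $R$ from $(f,i)\in A$ to $(f',j)\in A$. Each old step multiplies the first coordinate on the right by an element of $F$. Each of the at most $L$ new steps multiplies it by an element of $S$ and keeps the second coordinate. Performing only the old steps gives a path from $(f,i)$ to some $(f'',j)$ with $f''\in F$. Since $S$ is $F$-invariant, $f'\in f''S^L$. As $S^L\cap F=\{1\}$, it follows that $f''=f'$. So the old steps alone have total weight at least $d((f,i),(f',j))$.
\end{proof}

\subsection{The recursive construction}

\begin{proposition}\label{prop:action}
Every countable group $H$ has a free isometric action on $\U_\Delta$ such that, when $H$ is regarded as a subgroup of $\Iso(\U_\Delta)$:
\begin{enumerate}
\item[(i)] if $H$ is MIF, then it is dense;
\item[(ii)] if $H$ is locally finite with the separated expansion property, then it has a witnessing sequence of finite groups with union $H$.
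\end{enumerate}
\end{proposition}

\begin{proof}
Start with $n=1$, $A=\varnothing$ and a metric with a single nonzero value. We build a sequence of conditions, each extending the last, which carries out the following countably many tasks:
\begin{itemize}
\item put each point of $H\times\N$ into $A$;
\item realize each Kat\v etov function on a finite set, by Lemma~\ref{lem:point};
\item under the hypothesis of (i), apply Lemma~\ref{lem:dense} to each finite partial isometry and each $\varepsilon\in\Delta$.
\end{itemize}
The first task is possible because $A$ may always be enlarged and Lemma~\ref{lem:point} increases $n$. Each of the other tasks is carried out after the finitely many points involved have entered $A$, when their distances are final.

Under the hypothesis of (ii), also list $H=\{h_1,h_2,\dots\}$ and put $K_0=1$. After the $k$-th task, apply Lemma~\ref{lem:levy} with $F=\langle K_{k-1},h_k\rangle$, $\delta=1/k$ and some $\varepsilon<1/k$. Call the resulting objects $K_k$ and $S_k$.

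The metrics stabilize on each pair of points. Their limit is an $H$-invariant $\Delta$-metric on $H\times\N$ realizing all Kat\v etov functions on finite sets, so the space is $\U_\Delta$. Statement (i) follows from the third task and $\inf\Delta=0$.

For (ii), let $V$ be a neighborhood of the identity. Any given point is moved less than $1/k$ by all elements of $S_k$ once $k$ is large. Hence $S_k\subseteq V$ for large $k$. If $A_k\subseteq K_k$ and $\liminf\mu_{K_k}(A_k)>0$, then for large $k$ we have $\mu_{K_k}(A_k)\geq1/k$, and so
$$\mu_{K_k}(VA_k\cap K_k)\geq\mu_{K_k}(S_kA_k)>1-1/k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $X=\U_\Delta$, Theorem~\ref{thm:sep} and Proposition~\ref{prop:action} show that (1) implies (2), and that it implies (3) and the last assertion when $H$ is locally finite. Taking $\Delta=\mathbb Q^+$ gives the same for $X=\U$. Trivially (3) implies (2).

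A dense subgroup of a MIF topological group is MIF, since the set on which a word is nontrivial is open. So (2) implies (1) provided that $\Iso(X)$ is MIF. For $\U_\Delta$ this is Theorem~\ref{thm:eglm}. Now let $w$ be a nontrivial word over $\Iso(\U)$. Start with a countable dense subset of $\U$. Repeatedly close it under the group generated by the constants of $w$, and add points realizing the Kat\v etov functions with values in the field generated by the current distances. The union is a dense copy of $\U_\Lambda$, for some countable $\Lambda$, that is invariant under the constants. Thus $w$ is a word over $\Iso(\U_\Lambda)\leq\Iso(\U)$, and it does not vanish by Theorem~\ref{thm:eglm}.
\end{proof}

Extreme amenability passes to dense subgroups, so every countable MIF group has a metrizable extremely amenable group topology. The construction also gives an intrinsic criterion.

\begin{corollary}\label{cor:criterion}
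A countable locally finite group $H$ has a group topology with a witnessing sequence of finite groups whose union is $H$ if and only if it has the separated expansion property.
\end{corollary}

\begin{proof}
Sufficiency is Proposition~\ref{prop:action}(ii). Conversely, let $(K_k)$ be such a sequence and let $F,L,\delta$ be given. Choose an $(F,L)$-separated open neighborhood $V$ of the identity. For large $k$ we have $F\leq K_k$, and $V\cap K_k$ is $\delta$-expanding in $K_k$. Otherwise, for infinitely many $k$ there would be $A_k\subseteq K_k$ of measure at least $\delta$ with $\mu_{K_k}(VA_k\cap K_k)\leq1-\delta$, contrary to the L\'evy property.
\end{proof}

\section{L\'evy Topologies on $p$-Groups and Simple Groups}\label{sec:examples}

We end with applications to groups that need not be omnigenous.

\begin{corollary}
For every prime $p$, the groups $\Iso(\U)$ and $\Iso(\U_\Delta)$, where $\inf\Delta=0$, have witnessing sequences consisting of finite $p$-groups.
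\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to recall a countable locally finite MIF $p$-group; compare \cite[Section 5]{HO}. If $P_n$ is a finite $p$-group, then $P_n*\Fr$ is residually a finite $p$-group \cite{Gru}. Let $P_{n+1}\geq P_n$ be a finite $p$-quotient of it in which all nontrivial words of length at most $n$ in $x_1,\dots,x_n$ survive. Starting from $P_1=1$, the union $\bigcup_nP_n$ is MIF.
\end{proof}

For simple groups we use the following theorem from a recent preprint. Nothing above depends on it.

\begin{theorem}[{Bradford--Ersoy--Schneider--Thom \cite[Theorem 1]{BEST}}]\label{thm:best}
An infinite simple locally finite group fails to be MIF exactly when it is one of the following:
\begin{enumerate}
\item[(i)] a finitary alternating group;
\item[(ii)] a finitary classical group over a finite field;
\item[(iii)] a finitary symplectic group, or a group of type $B_n$, $C_n$, $F_4$ or $G_2$, over an infinite locally finite field.
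\end{enumerate}
\end{theorem}

\begin{example}
By Theorem~\ref{thm:main}, the countably infinite simple locally finite groups that occur as dense L\'evy subgroups of $\Iso(\U)$ are exactly those outside this list. One of them is $\mathrm{PSL}_2(\overline{\mathbb F}_p)$. It is not omnigenous, because its finite $r$-subgroups are cyclic for all odd primes $r\neq p$.
\end{example}

If density is not required, only one exception remains.

\begin{theorem}\label{thm:simple}
For a countably infinite simple locally finite group $H$, the following are equivalent:
\begin{enumerate}
\item[(1)] $H$ has a metrizable group topology with the strong L\'evy property;
\item[(2)] $H$ has an extremely amenable group topology;
\item[(3)] $H$ is not isomorphic to the finitary alternating group $\Alt(\N)$.
\end{enumerate}
\end{theorem}

The groups in Theorem~\ref{thm:best}(ii) need a third source of expansion. Kassabov, Lubotzky and Nikolov \cite{KLN} showed that the finite simple classical groups have generating sets $\Sigma$ of bounded size whose Cayley graphs are uniform expanders. Equivalently, there is an absolute constant $C$ such that
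\begin{equation}\label{eq:kazhdan}
\max_g\|g\xi-\xi\|\leq C\max_{s\in\Sigma}\|s\xi-\xi\|
\end{equation}
for every vector $\xi$ in every unitary representation, where $g$ ranges over the group. As in their work, we transfer this inequality through bounded products of subgroups.

\begin{lemma}\label{lem:finitary}
An infinite simple finitary classical group $H$ over a finite field has the separated expansion property.
\end{lemma}

\begin{proof}
With the conventions of Subsection~\ref{subsec:classical}, $H$ is the directed union of the groups $\Omega(W)$, where $W$ ranges over the finite-dimensional nondegenerate subspaces of an infinite-dimensional space. Let $F,L,\delta$ be given. We may assume $F=\Omega(V_0)$ with $\dim V_0\geq10$. Put $c=4\dim V_0+10$.

Choose a nondegenerate space $V_1=E\oplus E'$ orthogonal to $V_0$, with $E$ and $E'$ totally singular of dimension $2c$. In the linear case, let both summands of $E$ and of $E'$ have dimension $c$. Put $W=V_0\perp V_1$. Let $R\leq\Omega(W)$ be the unipotent radical of the stabilizer of $E$, that is, the subgroup acting trivially on $E$, on $(V_0+E)/E$ and on $W/(V_0+E)$. Since $\dim E$ is even, some element of $\Omega(V_1)$ sends $E$ to $E'$, and it conjugates $R$ to the opposite unipotent radical. The two radicals generate a noncentral normal subgroup of $\Omega(W)$, hence all of it. Fix $b$ with $\Omega(W)=(\Omega(V_1)\cup R)^b$.

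Let $V_2\geq V_1$ be a finite-dimensional nondegenerate space orthogonal to $V_0$, to be specified below. Put $K=\Omega(V_0\perp V_2)$ and $G=\Omega(V_2)$. By Lemma~\ref{lem:witt}, each element of $K$ lies in $\Omega(W_0)G$ for some nondegenerate $W_0\geq V_0$ of dimension at most $c$. The space $W_0\cap V_2$ embeds isometrically in the hyperbolic space $V_1$, so by (C2) and (C3) an element of $G$ moves it into $V_1$. Therefore
$$K=G\,\Omega(W)\,G=(G\cup R)^{b+2}.$$

Take a set $\Sigma$ for $G/Z(G)$ as in \eqref{eq:kazhdan}, symmetric and containing $1$. Let $S_0$ be any $G$-conjugate of its preimage in $G$. As $|Z(G)|\leq q+1$, the size of $S_0$ is bounded independently of $V_2$. Averaging $\xi$ over $Z(G)\subseteq S_0$ shows that $(G,S_0)$ satisfies \eqref{eq:kazhdan} with constant $C+2$. So for $S=S_0\cup R$, the pair $(K,S)$ satisfies it with constant $C'=(b+2)(C+2)$. Applying this to the indicator function of $A\subseteq K$ gives
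$$\mu_K(SA)\geq\mu_K(A)+\mu_K(A)(1-\mu_K(A))/C'^2.$$
Hence $S^r$ is $\delta$-expanding for some $r$ depending only on $C'$ and $\delta$.

If $V_2$ is large enough, it has a subspace $E^*$ isometric to $E$ such that $S_0^{rL}E^*$ spans a totally singular subspace. Indeed, choose its basis vectors one at a time, each in a complement of the span of the previous ones (and in the appropriate summand in the linear case). Each vector has to satisfy a bounded number of homogeneous linear and quadratic equations over $\Fq$, and the Chevalley--Warning theorem supplies a nonzero solution. By (C2) and (C3), after conjugating $S_0$ in $G$ we may assume that $E^*=E$.

Let $E_j\leq V_2$ be the span of $S_0^jE$, for $j\leq rL$. Elements of $S_0$ fix $V_0$ pointwise and send $E_j$ into $E_{j+1}$. Elements of $R$ fix $E_j\leq(V_0+E)^\perp$ pointwise and move each $v\in V_0$ within $v+E$. By induction, $sv-v\in E_{rL}\leq V_2$ for all $s\in S^{rL}$ and $v\in V_0$. If also $s\in F$, then $sv-v\in V_0\cap V_2=0$, so $s=1$. Finally, $F$ centralizes $S_0$ and normalizes $R$. Thus $S^r$ is $(F,L)$-separated.
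\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
That (1) implies (2) is the theorem of Gromov and Milman \cite{GM}.

To see that (2) implies (3), we use a known commutator argument; compare \cite{BGP}. Give $\Alt(\N)$ any group topology, and let $a_i$ be the $3$-cycle $(0,\,2i-1,\,2i)$. The set of all $s$ with $[sa_is^{-1},a_j]\neq1$ for $i=1,2$ and $j=3,4,5,6$ is an open neighborhood of the identity. For such $s$, the three-point support of $sa_is^{-1}$ meets the supports of $a_3,\dots,a_6$, so it contains $0$. Then $s^{-1}(0)$ lies in the supports of both $a_1$ and $a_2$, which means that $s(0)=0$. Hence point stabilizers are open. The group therefore acts continuously on the compact space of linear orders of $\N$, and this action has no fixed point.

Now assume (3). By Proposition~\ref{prop:action}, it suffices to verify the separated expansion property. By Theorem~\ref{thm:sep} and Lemma~\ref{lem:finitary}, only the groups in Theorem~\ref{thm:best}(iii) remain. In such a group, any finite subgroup $F$ lies in finite subgroups $K$ for which $F\cap Z(K)=1$ and $Q=K/Z(K)$ is simple of a fixed Lie type with arbitrarily large parameter $q$. To obtain them, enlarge the finite field of definition; in the finitary case, first choose a nondegenerate subspace strictly larger than one supporting $F$.

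An $F$-word takes the value $1$, so on $Q$ it is not constantly equal to the image of any $a\in F\setminus\{1\}$. Since $\log|Q|=O(\log q)$, Lemma~\ref{lem:lie} verifies the hypothesis of Proposition~\ref{prop:random} once $q$ is large.
\end{proof}

\end{document}
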